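\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{nthm}{Theorem}[section]
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{nlemma}[nthm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

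\title[Noether's formula for K3 categories from HPD]{Noether's formula for the K3 categories of homological projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kuznetsov constructs Calabi--Yau categories from divisors in, and double covers of, varieties with a rectangular Lefschetz decomposition.
We prove that, for a very ample polarisation, every connected 2-Calabi--Yau category obtained in this way has the Hochschild homology of a K3 surface.
The same holds for connected 2-Calabi--Yau Kuznetsov components of Fano varieties which move in a Lefschetz fibration with positive Hodge bundle.

No stability condition or moduli space of objects is used.
The number 24 comes from computing the degree of a Hodge bundle in two ways along a line in the HP dual.
\end{abstract}

\maketitle

\section{Introduction}
Homological projective duality \cite{Kuz07} is a principal source of Calabi--Yau categories which are not derived categories of varieties.
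One begins with a polarised variety $M$ and a Lefschetz decomposition of $D^{b}(M)$.
The HP dual is a category over the dual projective space, and its fibre at a hyperplane section $X$ is the interesting part $\cA_{X}$ of $D^{b}(X)$.
As in \cite{Ren17}, we don't ask that the dual come from a variety.
When the decomposition is rectangular and compatible with the canonical class, the categories $\cA_{X}$ are Calabi--Yau \cite{Kuz19}.

Dimension 2 has attracted the most attention, because moduli spaces of objects in such categories give hyperk\"ahler manifolds.
The standard examples, coming from cubic fourfolds, Gushel--Mukai varieties and hyperplane sections of $\Gr(3,10)$, all have the Hochschild homology of a K3 surface.
Each time this is found by computing the Hodge numbers of $X$, subtracting the ambient part, and observing that 24 is left.
For an actual surface the explanation is Noether's formula, but a category has no tangent bundle to which Riemann--Roch could be applied.
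So one could hope that another Lefschetz decomposition would give a 2-Calabi--Yau category of a different size, and with it a new type of hyperk\"ahler manifold.

In this paper we show that the size is always the same.

\subsection{Results}
An admissible subcategory $\cA$ of a smooth, projective variety is \emph{connected} if $\HH^{i}(\cA) = 0$ for $i < 0$ and $\HH^{0}(\cA) = \CC$.
For a 2-Calabi--Yau category this means that $\HH_{2}(\cA) = \CC$ and $\HH_{i}(\cA) = 0$ for $i > 2$.
Nothing is assumed about $\HH_{0}$ or $\HH_{\pm 1}$.

Let $M$ be a smooth, projective variety with a very ample line bundle $\cL$.
Assume that $\omega_{M} \cong \cL^{-m}$, and that we have a rectangular Lefschetz decomposition
\[
D^{b}(M) = \langle \cB, \cB(\cL), \ldots, \cB((m-1)\cL) \rangle,
\]
where $\cB$ is an arbitrary admissible subcategory.
Let $m = kd$, and let $X$ be either
\begin{itemize}
\item[(a)] a smooth divisor in $|\cL^{d}|$, where $\dim M = 2k+1$, or
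\item[(b)] the double cover branched along a smooth divisor in $|\cL^{2d}|$, where $k$ is odd and $\dim M = k+1$.
\end{itemize}
By \cite{Kuz19}, the category
\[
\cA_{X} = \langle \cB, \cB(\cL), \ldots, \cB((m-d-1)\cL) \rangle^{\perp} \subseteq D^{b}(X)
\]
has Serre functor $[2]$.
Our main result is the following.

\begin{nthm}
\label{thm:main}
If $\cA_{X}$ is connected, then it has the Hochschild homology of a K3 surface:
\[
\HH_{\pm 2}(\cA_{X}) \cong \CC, \qquad \HH_{\pm 1}(\cA_{X}) = 0, \qquad \HH_{0}(\cA_{X}) \cong \CC^{22}.
\]
\end{nthm}

Thus the Mukai lattice has rank 24, and categories of abelian surface type don't occur.

The second result needs no Lefschetz decomposition.
By a \emph{fibration} we mean a morphism $\pi \colon \cX \to C$ from a smooth, projective variety onto a smooth, projective curve, with connected fibres of dimension $r \ge 1$ and finitely many critical points.
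It is a \emph{Lefschetz fibration} if the critical points, if any, are non-degenerate.
We write $X$ for a smooth fibre.

Let $E_{1}, \ldots, E_{s} \in D^{b}(\cX)$ be a relative exceptional collection, so that $\pi_{*}\sHom(E_{i},E_{j})$ is $\cO_{C}$ for $i = j$ and $0$ for $i > j$.
Its \emph{Kuznetsov component} is the category $\cA$ of objects $A$ with $\pi_{*}\sHom(A,E_{i}) = 0$ for all $i$.
(Right orthogonals are also covered, by applying the Serre functor to the $E_{i}$.)
We write $\cA_{X}$ for its base change to $X$.
We say $\cA$ is \emph{$n$-Calabi--Yau over $C$ with twist $\cN$} if its relative Serre functor is $- \otimes \pi^{*}\cN[n]$, where $\cN$ is a line bundle on $C$.

\begin{nthm}
\label{thm:kuznetsovComponents}
Let $\cA$ be a Kuznetsov component of a Lefschetz fibration which is 2-Calabi--Yau over $C$ with twist $\cN$, where $\deg \cN > 0$.
Assume that $\cA_{X}$ is connected, and that either $X$ is Fano or $\HH^{1}(\cA_{X}) = 0$.
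Then $\cA_{X}$ has the Hochschild homology of a K3 surface.
In particular $s = e(X) - 24$.
\end{nthm}

The twist $\cN$ turns out to be the Hodge line bundle (Lemma \ref{thm:hodgeLine}), so $\deg \cN > 0$ is a non-isotriviality condition.

Behind this is a formula valid in all dimensions.
Let $\mu$ be the sum of the Milnor numbers of the critical points of $\pi$, let $\cE^{p,q} = R^{q}\pi_{*}\Omega^{p}_{\cX/C}$, and let
\[
\lambda = \sum_{p < r/2} \sum_{q} (-1)^{p+q}(2p-r)\deg \cE^{p,q}.
\]
\begin{nthm}
\label{thm:formula}
Let $\cA$ be a Kuznetsov component of a fibration which is $n$-Calabi--Yau over $C$ with twist $\cN$, where $n \equiv r \pmod 2$.
Then
\begin{equation}
\label{eqn:noether}
12\lambda = e(\cA_{X})\deg \cN +
\begin{cases}
\frac{n-2}{2}\,\mu & \text{if $n$ is even,} \\
-\frac{n+1}{2}\,\mu & \text{if $n$ is odd.}
\end{cases}
\end{equation}
\end{nthm}

The coefficient of $\mu$ depends on the dimension of the category and not on that of $X$, and it vanishes when $n = 2$.

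\subsection{Outline of the argument}
For Theorem \ref{thm:main} we put $X$ in a Lefschetz fibration over $\PP^{1}$.
The categories $\cA_{X}$ fit together into a category $\cA$, which in case (a) is the restriction of the HP dual to a line.
It is 2-Calabi--Yau over all of $\PP^{1}$, including at the nodal fibres, with twist $\cN = \cO(k)$.

We then compute $\lambda$ twice.
On the one hand, connectedness of $\cA_{X}$ forces all the Hodge bundles appearing in $\lambda$ to have degree $0$, except for a single summand $\cN^{-1}$.
This gives $\lambda = 2\deg \cN$, which plays the part of $\chi(\cO) = 2$.
On the other hand, Riemann--Roch expresses $\lambda$ in terms of $\mu$ and the Chern number
\[
\kappa = \int_{\cX} c_{1}(\omega_{\cX/C})\, c_{r}(T_{\cX} - \pi^{*}T_{C}),
\]
and we show that $\kappa$ can be computed from $\cA$.
This gives \eqref{eqn:noether}.
Comparing the two answers, we find $e(\cA_{X}) = 24$.

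In the Lefschetz setting the calculation of $\kappa$ is direct.
For a general Kuznetsov component, we observe that a twist of the Serre functor of $\cX$ differs from the identity by an operator of finite rank.
It therefore has a Fredholm determinant, which we evaluate both from the Gram matrix of the exceptional collection and from traces of powers.

Finally we must show that $\HH^{1}(\cA_{X}) = 0$.
A non-zero class would give a curve of autoequivalences, and hence a Hodge substructure of level 1 in $\End H^{*}(X)$ of a kind which the monodromy forbids.

\subsection{Relation to existing work}
The Calabi--Yau property of $\cA_{X}$ is Kuznetsov's theorem \cite{Kuz19}, and Lemma \ref{thm:relativeCY} is his rotation functor argument carried out over a base.
We follow \cite{Kuz07,Ren17} in viewing the HP dual as a family of categories which can be restricted to any linear subspace.

Macr\`i and Stellari \cite{MS19} include the conclusion of Theorem \ref{thm:main} in their definition of a non-commutative K3 surface.
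Our theorems show that this part of the definition is automatic in the situations above.
Pertusi asks whether a 2-Calabi--Yau category with a stability condition must deform to a K3 or abelian surface \cite[Question 5.26]{Pert26}.
We obtain the numerical consequence of a positive answer for our categories, without assuming a stability condition.
In physics, the corresponding dichotomy is derived from modularity of the elliptic genus, see \cite{NW01}.

When $s = 0$, formula \eqref{eqn:noether} is the known computation of the degree of the BCOV line bundle \cite{BCOV94,EFM21}.
The Riemann--Roch calculation of Prop.~\ref{thm:riemannRoch} is likewise known in other forms, see \cite{EFM21} and Mordant's work on pencils of hypersurfaces \cite{Mor22}; we include a short proof adapted to our sheaves.
That Calabi--Yau categories should obey the BCOV anomaly equations is part of Costello's programme \cite{Cos09}, see \cite{ST26} for Calabi--Yau threefolds.
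One may read \eqref{eqn:noether} as an integrated genus one equation with boundary terms, though we use no field theory.

\subsection{Conventions}
The ground field is $\CC$, and functors between derived categories are derived.
For a complex $T$ we put $\cH_{i}(T) = \cH^{-i}(T)$, and we grade Hochschild homology so that $\HH_{i}(X) = \bigoplus_{p-q=i}H^{q}(X,\Omega^{p}_{X})$.
We write $e(X)$ for the topological Euler characteristic and $e(\cA) = \sum (-1)^{i}\dim \HH_{i}(\cA)$.
The level of a Hodge structure is the largest $|p-q|$ with $h^{p,q} \ne 0$.

\section{Technical background}
Throughout, $\pi \colon \cX \to C$ is a fibration.
We abbreviate $\Omega^{p}_{\pi} = \Omega^{p}_{\cX/C}$, $\omega_{\pi} = \omega_{\cX/C}$ and $T_{\pi} = T_{\cX} - \pi^{*}T_{C}$, and we let
\[
\nu = e(\cX) - e(X)e(C) = \int_{\cX} c_{r+1}(T_{\pi}) = (-1)^{r+1}\mu.
\]

\subsection{Kernels and traces}
\label{sec:traces}
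Functors between $C$-linear categories, and isomorphisms between such functors, are understood to be $C$-linear and enhanced.
Endofunctors of $D^{b}(\cX)$ are then the same as kernels in $D^{b}(\cX \times_{C} \cX)$ \cite{BNP17}.
If $\Delta$ is the diagonal, the trace of a kernel $K$ is
\[
\Tr(K) = \pi_{*}\Delta^{*}K.
\]
This complex on $C$ has coherent homology sheaves, which vanish in very negative homological degree.
It need not be bounded if $\pi$ has critical points.
We use the following standard facts, for which see \cite{HSS17,Per22}.
\begin{itemize}
\item The trace is exact, and $\Tr(KK') \cong \Tr(K'K)$.
\item For $E \in D^{b}(\cX)$ and a functor $F \colon D^{b}(\cX) \to D^{b}(C)$, the trace of $E \otimes \pi^{*}F(-)$ is the perfect complex $F(E)$.
\item The trace of the projection onto a component $\cA$ of a $C$-linear semi-orthogonal decomposition is the relative Hochschild homology $\HH(\cA/C)$.
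It depends only on $\cA$, its fibres at regular values compute $\HH_{*}(\cA_{X})$, and $\Tr(\id)$ is the direct sum of the Hochschild homologies of the components.
\end{itemize}

Let $\alpha \colon \cA \to D^{b}(\cX)$ be a $C$-linear admissible subcategory, with adjoints $\alpha^{*}$ and $\alpha^{!}$.
Let $P = \alpha\alpha^{!}$, and define $Q$ by the exact triangle
\begin{equation}
\label{eqn:PQ}
P \to \id \to Q.
\end{equation}
The relative Serre functor of $D^{b}(\cX)$ is $S = - \otimes \omega_{\pi}[r]$, and that of $\cA$ is $\alpha^{!}S\alpha$.
So if $\cA$ is $n$-Calabi--Yau over $C$ with twist $\cN$, then
\begin{equation}
\label{eqn:PUP}
PUP \cong P, \qquad \text{where } U = - \otimes \omega_{\pi} \otimes \pi^{*}\cN^{-1}[r-n].
\end{equation}
In this case $\HH_{*}(\cA_{X})$ is a free module of rank one over $\HH^{*}(\cA_{X})$, with generator in $\HH_{n}$ \cite{KMM10}.
The spaces $\HH_{i}(\cA_{X})$ and $\HH_{-i}(\cA_{X})$ are dual.

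\subsection{Relative differential forms}
Since $d\pi$ has isolated zeros, the Koszul complex $(\Omega^{\bullet}_{\cX}, d\pi \wedge -)$ is exact except at its last term.
Hence for $0 \le p \le r+1$ we have exact sequences
\begin{equation}
\label{eqn:forms}
0 \to \Omega^{p-1}_{\pi} \otimes \pi^{*}\omega_{C} \to \Omega^{p}_{\cX} \to \Omega^{p}_{\pi} \to 0,
\end{equation}
and $\Omega^{r+1}_{\pi}$ is a sheaf of length $\mu$.

The $p$-th derived exterior power of $\Omega^{1}_{\pi}$ is the complex $\pi^{*}\omega_{C}^{p} \to \Omega^{1}_{\cX} \otimes \pi^{*}\omega_{C}^{p-1} \to \cdots \to \Omega^{p}_{\cX}$.
This is $\Omega^{p}_{\pi}$ for $p \le r+1$, and is $\Omega^{r+1}_{\pi}[i]$ for $p = r+1+i$.
The HKR decomposition for singular morphisms \cite{BF08} says that $\Delta^{*}\Delta_{*}\cO_{\cX}$ is the direct sum of these derived exterior powers, the $p$-th one shifted by $p$.
So for any line bundle $A$ on $\cX$ we have
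\begin{equation}
\label{eqn:HKR}
\Tr(- \otimes A) \cong \bigoplus_{p=0}^{r} \pi_{*}(A \otimes \Omega^{p}_{\pi})[p] \ \oplus\ \bigoplus_{i \ge 0} \pi_{*}\Omega^{r+1}_{\pi}[r+1+2i].
\end{equation}

We'll use Riemann--Roch in the form of the Libgober--Wood identity \cite{LW90}: for a smooth, projective variety $Z$ of dimension $N$,
\begin{equation}
\label{eqn:LW}
\sum_{p} (-1)^{p}\Big(p - \frac{N}{2}\Big)^{2}\chi(Z,\Omega^{p}_{Z}) = \frac{N}{12}e(Z) + \frac{1}{6}\int_{Z}c_{1}c_{N-1}.
\end{equation}

\subsection{Hodge bundles of Lefschetz fibrations}
Assume now that $\pi$ is a Lefschetz fibration with $r \ge 2$.
A node of dimension $r$ has minimal exponent $(r+1)/2$, so it is $p$-Du Bois for every integer $p < r/2$.
The theorem of Friedman and Laza on families with such singularities \cite[Thm.~1.2]{FL24} therefore gives the following.

\begin{nprop}
\label{thm:FL}
For $p < r/2$ the sheaf $\cE^{p,q}$ is locally free, and its fibre at any $t \in C$ is $H^{q}(X_{t},\Omega^{p}_{X_{t}}) \cong \Gr^{p}_{F}H^{p+q}(X_{t},\CC)$.
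\end{nprop}

The vanishing cycles lie in degree $r$, so $R^{i}\pi_{*}\QQ$ is a local system on all of $C$ when $i < r$.

\begin{nlemma}
\label{thm:degreeZero}
Let $p < r/2$ and $p + q < r$.
If $R^{p+q}\pi_{*}\QQ$ has finite monodromy, then $\deg \cE^{p,q} = 0$.
\end{nlemma}
\begin{proof}
After a finite \'etale base change the local system is constant.
By the invariant cycle theorem \cite{Del71}, the map $H^{p+q}(\cX) \to H^{p+q}(X_{t})$ is then surjective for all $t \in C$, and its kernel is independent of $t$.
Apply the exact functor $\Gr^{p}_{F}$ and use Prop.~\ref{thm:FL}.
We find that $H^{q}(\cX,\Omega^{p}_{\cX}) \otimes \cO_{C} \to \cE^{p,q}$ is surjective with constant kernel, so $\cE^{p,q}$ is trivial.
\end{proof}

\section{Proofs}
Whenever $\cA$ is Calabi--Yau over $C$ with twist $\cN$, we let $\ell = \deg \cN$.

\subsection{The Riemann--Roch calculation}
\begin{nprop}
\label{thm:riemannRoch}
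For any fibration we have
\[
12\lambda =
\begin{cases}
\kappa - \frac{r-2}{2}\,\nu & \text{if $r$ is even,} \\
\kappa - \frac{r+1}{2}\,\nu & \text{if $r$ is odd.}
\end{cases}
\]
\end{nprop}
\begin{proof}
We subtract \eqref{eqn:LW} for $X \times C$ from \eqref{eqn:LW} for $\cX$.
If $f$ is the class of a fibre, then $c(T_{\cX}) = c(T_{\pi})(1 + e(C)f)$, and so $\int_{\cX}c_{1}c_{r} = \int_{X \times C}c_{1}c_{r} - \kappa$.
The difference of the right hand sides is therefore $\frac{r+1}{12}\nu - \frac{1}{6}\kappa$.

Let $w_{p} = \sum_{q}(-1)^{p+q}\deg \cE^{p,q}$, so that $w_{-1} = 0$ and $w_{r+1} = \nu$.
By \eqref{eqn:forms} and Riemann--Roch on $C$,
\[
(-1)^{p}\big(\chi(\Omega^{p}_{\cX}) - \chi(\Omega^{p}_{X \times C})\big) = w_{p} - w_{p-1}.
\]
By Serre duality the left hand side is invariant under $p \mapsto r+1-p$.
Hence $w_{p} + w_{r-p}$ is independent of $p \in [-1,r+1]$, and so equals $\nu$.
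Summing by parts, the difference of the left hand sides of \eqref{eqn:LW} is
\begin{align*}
\sum_{p=0}^{r}(r-2p)w_{p} + \frac{(r+1)^{2}}{4}\nu
&= \sum_{0 \le p<r/2}(r-2p)(2w_{p} - \nu) + \frac{(r+1)^{2}}{4}\nu \\
&= -2\lambda + \Big(\frac{(r+1)^{2}}{4} - \Big\lfloor \frac{(r+1)^{2}}{4} \Big\rfloor\Big)\nu.
\end{align*}
The last coefficient is $1/4$ for even $r$ and $0$ for odd $r$, which gives the claim.
\end{proof}

Since $\nu = (-1)^{r+1}\mu$, it follows that when $n \equiv r \pmod 2$, formula \eqref{eqn:noether} is equivalent to
\begin{equation}
\label{eqn:kappa}
\kappa = \ell\, e(\cA_{X}) + \frac{r-n}{2}\,\nu.
\end{equation}

\subsection{The Hodge bundles of a family of K3 categories}
\begin{nlemma}
\label{thm:hodgeLine}
Let $\cA \subseteq D^{b}(\cX)$ be a $C$-linear admissible subcategory which is $n$-Calabi--Yau over $C$ with twist $\cN$, and assume $\cA_{X}$ is connected.
Then the quotient of $\cH_{-n}(\HH(\cA/C))$ by its torsion is $\cN^{-1}$.
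\end{nlemma}
\begin{proof}
For kernels $K$ and $K'$, let $\sHom_{C}(K,K')$ be the push-forward of $\sHom(K,K')$ to $C$.
As $\alpha^{!}Q = 0$, we have $\sHom_{C}(P,Q) = 0$.
The kernel of $S$ is $\Delta_{*}\omega_{\pi}[r]$, so Grothendieck duality for $\pi$ gives
\[
\sHom_{C}(P,P) \cong \sHom_{C}(P,\id) \cong \sHom_{C}(SP,S) \cong \Tr(SP)^{\vee}.
\]
Moreover $\Tr(SP) \cong \Tr(PSP) \cong \HH(\cA/C) \otimes \cN[n]$.
Hence the quotient of $\cH^{0}(\sHom_{C}(P,P))$ by its torsion is the dual of $\cH_{-n}(\HH(\cA/C)) \otimes \cN$.

This quotient is a coherent, torsion free sheaf of $\cO_{C}$-algebras, and it has rank 1 by connectedness.
As $C$ is normal, it equals $\cO_{C}$.
\end{proof}

\begin{nprop}
\label{thm:lambda}
Let $\pi$ be a Lefschetz fibration, and let $\cA \subseteq D^{b}(\cX)$ be a $C$-linear admissible subcategory which is 2-Calabi--Yau over $C$, with $\ell > 0$ and with $\cA_{X}$ connected.
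Assume that
\begin{enumerate}
\item $\Tr(\id)$ is the direct sum of $\HH(\cA/C)$ and shifts of $\cO_{C}$, and
\item $R^{i}\pi_{*}\QQ$ has finite monodromy for $i < r$.
\end{enumerate}
Then $r$ is even, $\cN^{-1}$ is a direct summand of $\cE^{r/2-1,r/2+1}$, and $\lambda = 2\ell$.
\end{nprop}
\begin{proof}
Note that $r \ge 2$, since $\HH_{2}(X) \ne 0$.
Let $\cF^{p,q}$ be the quotient of $\cE^{p,q}$ by its torsion.
By \eqref{eqn:HKR}, the torsion free quotient of $\cH_{-i}(\Tr(\id))$ is $\bigoplus_{q-p=i}\cF^{p,q}$.
By (1) and connectedness this bundle is trivial for $i \ge 3$.
By Lemma \ref{thm:hodgeLine}, for $i = 2$ it is the sum of $\cN^{-1}$ and a trivial bundle.
The Krull--Schmidt theorem now shows that the $\cF^{p,q}$ with $q - p \ge 2$ are trivial, with one exception $\cF^{p_{0},q_{0}}$.
Here $q_{0} = p_{0}+2$, and $\cF^{p_{0},q_{0}}$ is the sum of $\cN^{-1}$ and a trivial bundle.

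If $p_{0} + q_{0} < r$, then $\deg \cF^{p_{0},q_{0}} = 0$ by Lemma \ref{thm:degreeZero}, contradicting $\ell > 0$.
If $p_{0} + q_{0} > r$, then cup product with a power of an ample class gives a map $\cF^{r-q_{0},r-p_{0}} \to \cF^{p_{0},q_{0}}$, which is generically an isomorphism by hard Lefschetz.
Its source is trivial and its target has negative degree, which is also impossible.
So $r$ is even and $(p_{0},q_{0}) = (r/2-1,r/2+1)$.

Let $(p,q)$ be any other pair with $p < r/2$.
We have $\cE^{p,q} = \cF^{p,q}$ by Prop.~\ref{thm:FL}, so this bundle is trivial if $q - p \ge 2$.
If $q - p \le 1$, then $p + q \le 2p+1 < r$, and the bundle has degree 0 by Lemma \ref{thm:degreeZero}.
Thus only $\cE^{p_{0},q_{0}} = \cF^{p_{0},q_{0}}$ contributes to $\lambda$, and it contributes $(-2)(-\ell)$.
\end{proof}

\subsection{Kuznetsov components}
We now prove Theorems \ref{thm:formula} and \ref{thm:kuznetsovComponents}.
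Let $\cA$ be as in Theorem \ref{thm:formula}.

The functor $Q$ is the projection onto the $C$-linear subcategory generated by the $E_{i}$.
It is therefore an iterated extension of functors $E_{i} \otimes \pi^{*}F_{i}(-)$, where $F_{i} \colon D^{b}(\cX) \to D^{b}(C)$ takes $E_{i}$ to $\cO_{C}$ and the other $E_{j}$ to $0$.
Let $R = K_{0}(C)$.
The $E_{i}$ and $F_{i}$ define maps of $R$-modules
\[
E \colon R^{s} \to K_{0}(\cX), \qquad F \colon K_{0}(\cX) \to R^{s},
\]
with $FE = 1$ and $EF = Q$.
For $j \in \mathbb{Z}$, let $v_{j}$ be the $s \times s$ matrix $FU^{j}E$.

By \eqref{eqn:PUP} we have $(1-Q)U(1-Q) = 1-Q$ on $K_{0}(\cX)$, that is
\begin{equation}
\label{eqn:finiteRank}
U - 1 = QU + UQ - QUQ - Q.
\end{equation}
The right hand side factors as $ab$, where
\[
a = \begin{pmatrix} E & UE \end{pmatrix} \colon R^{2s} \to K_{0}(\cX), \qquad
b = \begin{pmatrix} FU - (v_{1}+1)F \\ F \end{pmatrix} \colon K_{0}(\cX) \to R^{2s}.
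\]
The Fredholm determinant of $U$ is $\det(1 + ba) \in R$.
We compute its image under the ring homomorphism $\ch \colon R \to \QQ[\epsilon]/(\epsilon^{2})$ given by $\ch = \mathrm{rank} + \epsilon \deg$.

\subsubsection{The determinant}
\begin{nlemma}
\label{thm:determinant}
We have $\ch \det(1+ba) = \pm(1 - s\ell\epsilon)$.
\end{nlemma}
\begin{proof}
Multiply \eqref{eqn:finiteRank} by $FU$ on the left and by $U^{-1}E$ on the right.
This gives $v_{1} - 1 = v_{1} + (v_{2} - v_{1}^{2} - v_{1})v_{-1}$.
Hence $v_{-1}$ is invertible, and
\[
1 + ba = \begin{pmatrix} 0 & v_{2} - v_{1}^{2} - v_{1} \\ 1 & 1 + v_{1} \end{pmatrix}
= \begin{pmatrix} 0 & -v_{-1}^{-1} \\ 1 & 1 + v_{1} \end{pmatrix}.
\]
So $\det(1+ba) = \det(v_{-1})^{-1}$.

Let $\langle x,y \rangle \in R$ be the class of $\pi_{*}\sHom(x,y)$.
The Gram matrix $G_{ij} = \langle E_{i},E_{j} \rangle$ has determinant 1.
For any $x$ we have $\langle x, E_{j} \rangle = \langle Qx, E_{j} \rangle = \sum_{i} F_{i}(x)^{\vee}G_{ij}$.
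Taking $x = U^{-1}E_{l}$ and using relative Serre duality, we get
\[
(-1)^{n}[\cN]^{-1}G_{jl}^{\vee} = \sum_{i}(v_{-1})_{il}^{\vee}\,G_{ij}.
\]
It follows that $\det(v_{-1}) = \pm[\cN]^{s}$.
\end{proof}

\subsubsection{The traces}
The dimension $n$ enters in the next lemma, through the unbounded part of \eqref{eqn:HKR}.

\begin{nlemma}
\label{thm:traces}
For every $j \ge 0$ we have $\ch \tr(bU^{j}a) = c\epsilon$, where
\[
c = \kappa - \ell\, e(X) - \frac{r-n}{2}\,\nu.
\]
\end{nlemma}
\begin{proof}
For a kernel $K$ and an integer $h$, let
\[
\tau_{h}(K) = \sum_{i \le h}(-1)^{i}[\cH_{i}(\Tr K)] \in R.
\]
If $K' \to K \to K''$ is an exact triangle and $\Tr(K'')$ is perfect, then $\tau_{h}(K) = \tau_{h}(K') + [\Tr K'']$ for $h \gg 0$.
We apply this to the following triangles, all obtained from \eqref{eqn:PQ}:
\begin{gather*}
U^{j+1}P \to U^{j+1} \to U^{j+1}Q, \\
U^{j}PUP \to U^{j+1}P \to U^{j}QUP, \\
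U^{j}P \to U^{j} \to U^{j}Q.
\end{gather*}
The third terms are iterated extensions of functors factoring through $D^{b}(C)$.
By Section \ref{sec:traces} their traces are perfect, with classes $\tr(v_{j+1})$, $\tr(v_{j+1} - v_{1}v_{j})$ and $\tr(v_{j})$, respectively.
Since $U^{j}PUP \cong U^{j}P$, we find for $h \gg 0$ that
\[
\tau_{h}(U^{j+1}) - \tau_{h}(U^{j}) = \tr(2v_{j+1} - v_{1}v_{j} - v_{j}) = \tr(bU^{j}a).
\]

We now evaluate the left hand side using \eqref{eqn:HKR}.
Let $A = \omega_{\pi} \otimes \pi^{*}\cN^{-1}$, so that $U^{j} = - \otimes A^{j}[j(r-n)]$, and recall that $r - n$ is even.
When $j$ increases by 1, the number of terms of the second sum in \eqref{eqn:HKR} which are counted by $\tau_{h}(U^{j})$ decreases by $(r-n)/2$.
Each of these terms has Chern character $\nu\epsilon$.

The first sum in \eqref{eqn:HKR} contributes $\pi_{*}(A^{j}(A-1)\gamma)$, where $\gamma = \sum_{p=0}^{r}(-1)^{p}[\Omega^{p}_{\pi}]$.
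Away from the critical points, $T_{\pi}$ is a bundle of rank $r$ and $\ch(\gamma) = c_{r}(T_{\pi})\,\mathrm{td}(T_{\pi})^{-1}$.
Removing finitely many points from $\cX$ doesn't change its cohomology in degrees $\le 2r$, so $\ch(\gamma) - c_{r}(T_{\pi}) \in H^{2r+2}(\cX)$.
Hence $A^{j}(A-1)\gamma$ has Chern character $c_{1}(A)c_{r}(T_{\pi})$, and its push-forward has rank $0$ and degree $\kappa - \ell\, e(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We have $(ba)^{j} = b(U-1)^{j-1}a$.
By Lemma \ref{thm:traces}, it follows that $\ch\tr(ba) = c\epsilon$ and that $\ch \tr((ba)^{j}) = 0$ for $j \ge 2$.
Newton's identities then give $\ch\det(1+ba) = 1 + c\epsilon$.
Comparing with Lemma \ref{thm:determinant}, we get $c = -s\ell$.
Since $e(\cA_{X}) = e(X) - s$, this is \eqref{eqn:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kuznetsovComponents}]
We have $\HH_{i}(X) = \HH_{i}(\cA_{X})$ for $i \ne 0$.
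So $h^{p,q}(X) = 0$ when $|p-q| > 2$, and $\sum_{p}h^{p,p+2}(X) = 1$.
As $h^{p,q} = h^{r-q,r-p}$, the non-zero term of this sum lies in the middle cohomology.
In particular $r$ is even.

We claim that $X$ has no odd cohomology.
This is clear if $\HH^{1}(\cA_{X}) = 0$.
If $X$ is Fano, restrict \eqref{eqn:PUP} to $X$ and let it act on $H^{\mathrm{odd}}(X,\QQ)$.
There $Q$ acts as zero, since the class of its kernel is a sum of external products of algebraic classes.
So $U$, which acts as multiplication by $\exp c_{1}(\omega_{X})$, is the identity.
Hence the ample class $c_{1}(X)$ annihilates $H^{\mathrm{odd}}(X)$, and since $r$ is even the claim follows from hard Lefschetz.

Thus for $i < r$ the polarised Hodge structure $H^{i}(X)$ has level 0, and so has finite monodromy.
Condition (1) of Prop.~\ref{thm:lambda} holds by additivity, so $\lambda = 2\ell$.
Theorem \ref{thm:formula} now reads $24\ell = \ell\, e(\cA_{X})$.
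Hence $e(\cA_{X}) = 24$ and $\dim \HH_{0}(\cA_{X}) = 22$.
\end{proof}

\subsection{Rectangular Lefschetz decompositions}
We turn to Theorem \ref{thm:main}.
Replacing $\cL$ by $\cL^{d}$ and $\cB$ by $\langle \cB, \ldots, \cB((d-1)\cL) \rangle$, we may assume that $d = 1$ and $m = k$.
By additivity,
\begin{equation}
\label{eqn:additivity}
\dim \HH_{i}(\cA_{X}) = \dim \HH_{i}(X) - \frac{k-1}{k}\dim \HH_{i}(M).
\end{equation}
So neither the hypothesis nor the conclusion depends on the choice of $X$.

\subsubsection{The fibration}
Let $Y = M \times \PP^{1}$ and $\Theta = \cL \boxtimes \cO(1)$.
In case (a), let $\phi \colon \cX \to Y$ be the total space of a Lefschetz pencil in $|\cL|$, which is a divisor in $|\Theta|$.
In case (b), take a Lefschetz pencil in $|\cL^{2}|$ and pull it back along a double cover $\PP^{1} \to \PP^{1}$ branched at two regular values.
This gives a smooth divisor in $|\Theta^{2}|$, and we let $\phi \colon \cX \to Y$ be the double cover branched along it, with involution $\sigma$.

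In both cases $\pi \colon \cX \to \PP^{1}$ is a Lefschetz fibration with
\[
\omega_{\pi} \cong \cL^{1-k} \otimes \pi^{*}\cO(1).
\]
We have $r = 2k$ in case (a) and $r = k+1$ in case (b).

Let $\cB_{i} \subseteq D^{b}(Y)$ be the base change of $\cB(i\cL)$.
Any $k$ consecutive $\cB_{i}$ form a $\PP^{1}$-linear semi-orthogonal decomposition of $D^{b}(Y)$ \cite{Kuz11}.
The cone over $\cO_{Y} \to \phi_{*}\cO_{\cX}$ is a shift of $\Theta^{-1}$, and $\cB_{j} \otimes \Theta^{-1} = \cB_{j-1}$ lies in $\cB_{i}^{\perp}$ for $0 \le j \le i \le k-2$.
By adjunction, $\phi^{*}$ is therefore fully faithful on each of $\cB_{0}, \ldots, \cB_{k-2}$, and we get a semi-orthogonal decomposition
\begin{equation}
\label{eqn:SOD}
D^{b}(\cX) = \langle \cA, \phi^{*}\cB_{0}, \ldots, \phi^{*}\cB_{k-2} \rangle.
\end{equation}
The smooth fibres of $\cA$ are the categories $\cA_{X}$ of Theorem \ref{thm:main}.
In case (a), $\cA$ is up to a twist by $\cL$ the base change of the HP dual to the pencil, denoted $\mathcal{D}^{\vee}_{L}$ in \cite{Ren17}.

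\begin{nlemma}
\label{thm:relativeCY}
The category $\cA$ is 2-Calabi--Yau over $\PP^{1}$ with twist $\cO(k)$.
\end{nlemma}
\begin{proof}
This is clear if $k = 1$, so let $k \ge 2$.
Let $\LL_{i}$ be the left mutation through $\phi^{*}\cB_{i}$, and let $\mathsf{O} = \LL_{0}(- \otimes \cL)$.
Then
\[
\mathsf{O}^{k-1} \cong \LL_{0}\cdots\LL_{k-2}(- \otimes \cL^{k-1}) \cong \alpha\alpha^{*}(- \otimes \cL^{k-1}).
\]

Let $\mathsf{T}$ be the cone over $\phi^{*}\phi_{*} \to \id$.
The kernel of $\phi^{*}\phi_{*}$ is the structure sheaf of the derived fibre product $\cX \times_{Y} \cX$.
From this we get $\mathsf{T} \cong - \otimes \Theta^{-1}[2]$ in case (a), and $\mathsf{T} \cong \sigma^{*}(-) \otimes \Theta^{-1}[1]$ in case (b).

If $A \in \cA$, then $\phi_{*}A \in \langle \cB_{0}, \ldots, \cB_{k-2} \rangle^{\perp} = \cB_{-1}$, and so $\phi_{*}(A \otimes \cL) \in \cB_{0}$.
It follows that $\mathsf{O} \cong \mathsf{T}(- \otimes \cL)$ on $\cA$.
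Thus $\mathsf{O}$ acts on $\cA$ as $- \otimes \pi^{*}\cO(-1)[2]$ in case (a), and as $\sigma^{*}(-) \otimes \pi^{*}\cO(-1)[1]$ in case (b).
Both functors preserve $\cA$.
Using that $k-1$ is even in case (b), we find in both cases
\[
\alpha^{*}S^{-1}\alpha \cong \mathsf{O}^{k-1}(-) \otimes \pi^{*}\cO(-1)[-r] \cong - \otimes \pi^{*}\cO(-k)[-2].
\]
Now take right adjoints.
\end{proof}

\subsubsection{The Euler characteristic}
We don't assume that $\cB$ has a full exceptional collection, so Theorem \ref{thm:formula} doesn't apply as stated.
However, we can check \eqref{eqn:kappa} directly.

\begin{nprop}
\label{thm:euler24}
If $\cA_{X}$ is connected, then $e(\cA_{X}) = 24$.
\end{nprop}
\begin{proof}
Let $H = c_{1}(\cL)$, and let $f$ be the class of a fibre of $Y \to \PP^{1}$.
Then $\phi_{*}c(T_{\pi}) = c(T_{M})\,g(H+f)$, where
\[
g(x) = \frac{x}{1+x} \ \text{ in case (a)}, \qquad g(x) = \frac{2(1+x)}{1+2x} \ \text{ in case (b)}.
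\]
For (b), we use that $\cX$ is the zero locus of a section of $\Theta^{2}$ on the total space of $\Theta$.
Let $\theta = 1$ in case (a) and $\theta = 1/2$ in case (b).
In both cases
\[
xg' = 1 - g - \theta g' \qquad \text{and} \qquad (k-1)\theta = \frac{r-2}{2}.
\]

For a power series $u$, let $I(u) = \int_{M}c(T_{M})u(H)$.
Since $g(H+f) = g(H) + fg'(H)$, we have $e(X) = I(g)$ and $\nu = I(g')$, while $e(M) = I(1)$.
As $c_{1}(\omega_{\pi}) = f - (k-1)H$, we get
\[
\kappa = I(g) - (k-1)I(xg') = k\,e(X) - (k-1)e(M) + \frac{r-2}{2}\,\nu.
\]
By \eqref{eqn:additivity}, this is \eqref{eqn:kappa} with $n = 2$ and $\ell = k$.
Hence $12\lambda = k\,e(\cA_{X})$.

Prop.~\ref{thm:lambda} applies to $\cA$ by Lemma \ref{thm:relativeCY}.
Indeed, condition (1) holds by \eqref{eqn:SOD}, because $\HH(\cB_{i}/\PP^{1}) \cong \HH_{*}(\cB) \otimes \cO_{\PP^{1}}$, and condition (2) holds because $\PP^{1}$ is simply connected.
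So $\lambda = 2k$, and the claim follows.
\end{proof}

\subsubsection{Vanishing of the odd part}
It remains to show that $\HH^{1}(\cA_{X}) = 0$.
We identify $\HH_{*}(X)$ with $H^{*}(X,\CC)$ by the HKR isomorphism twisted by $\sqrt{\mathrm{td}}$.
A Fourier--Mukai functor then acts on Hochschild homology by the Mukai vector of its kernel \cite{MS09}.
In particular, $\HH_{*}(\cA_{X})$ is the complexification of a subspace $H(\cA_{X}) \subseteq H^{*}(X,\QQ)$.
From now on we assume $\cA_{X}$ is connected.

\begin{nlemma}
\label{thm:transcendental}
There is a Hodge substructure $T \subseteq H^{r}(X,\QQ)$ of level 2 which is an absolutely irreducible representation of the monodromy group, and such that $T_{\CC}$ contains $\HH_{2}(\cA_{X})$.
\end{nlemma}
\begin{proof}
As $r$ is even, the monodromy group acts trivially on $H^{j}(X,\QQ)$ for $j \ne r$, and its action on $H^{r}(X,\QQ)$ is generated by the reflections in the vanishing cycles.
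Let $V$ be the span of these cycles.
The action is semisimple \cite{Del71}, so $H^{r}(X,\QQ)$ is the orthogonal direct sum of $V$ and the invariants.

Join two vanishing cycles by an edge if they are not orthogonal, and let the $T_{i}$ be the spans of the connected components of the resulting graph.
Then $V$ is the orthogonal direct sum of the $T_{i}$.
A non-zero subrepresentation of $T_{i} \otimes \CC$ pairs non-trivially with some vanishing cycle, so it contains that cycle, and hence its whole component.
Thus the $T_{i}$ are absolutely irreducible.
They are pairwise non-isomorphic, since each reflection acts non-trivially on exactly one of them.
Being isotypic components, they are Hodge substructures \cite{Del71}.

The subspace $H(\cA_{X})$ is monodromy invariant.
The quotient $H^{*}(X,\QQ)/H(\cA_{X})$ is spanned by classes coming from $M$, so the monodromy acts trivially on it.
Hence $V \subseteq H(\cA_{X})$, and $V$ has level at most 2.

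Suppose $V$ has level 0.
Then $H^{r/2-1,r/2+1}(X)$ consists of invariant classes, which extend to $\cX$, and so $\cE^{r/2-1,r/2+1}$ is generically generated by global sections.
This is impossible, as it has a summand $\cO(-k)$ by Prop.~\ref{thm:lambda}.
So some $T_{i}$ has level 2, and its part of type $(r/2+1,r/2-1)$ must be the line $\HH_{2}(\cA_{X})$.
\end{proof}

\begin{nlemma}
\label{thm:noLevelOne}
If $X$ is a very general fibre and $j$ is odd, then $\Hom(T,H^{j}(X,\QQ))$ has no non-zero Hodge substructure of level at most 1.
\end{nlemma}
\begin{proof}
Let $W$ be the largest such substructure.
Work on the universal cover of the set of regular values of $\pi$.
There the locus where a given rational subspace is a Hodge substructure of level at most 1 is closed and analytic, and there are countably many rational subspaces.
So for very general $X$, every parallel transport of $W$ is a Hodge substructure of level at most 1.
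By maximality, $W$ is monodromy invariant.

Since $T$ is absolutely irreducible and the monodromy on $H^{j}(X,\QQ)$ is trivial, we have $W = \Hom(T,W')$ for a subspace $W' \subseteq H^{j}(X,\QQ)$.
This $W'$ is a Hodge substructure, as it is the image of $W \otimes T$.
It has odd weight, so if it were non-zero, then $W$ would have level at least 3.
\end{proof}

\begin{nlemma}
\label{thm:curve}
Let $\xi \in \HH^{1}(\cA_{X})$.
There are a smooth, projective curve $\Gamma$, a linear map
\[
\rho \colon H_{1}(\Gamma,\QQ) \to \End H^{*}(X,\QQ)
\]
induced by an algebraic class on $X \times X \times \Gamma$, and an element $z \in H_{1}(\Gamma,\CC)$, such that $\rho(z)(x) = \xi \cap x$ for all $x \in \HH_{*}(\cA_{X})$.
\end{nlemma}
\begin{proof}
The stack of autoequivalences of $\cA_{X}$ is open in the moduli stack of perfect $\cA_{X}$-bimodules \cite{TV07}.
As $\cA_{X}$ is connected, it is a $\mathbb{G}_{m}$-gerbe over a group algebraic space locally of finite type, and so it is smooth.
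Its tangent space at the identity is $\HH^{1}(\cA_{X})$.
We can therefore find a smooth, affine curve $\Gamma^{\circ}$ with a point $o$ and a vector field $\partial$, and a family of autoequivalences over $\Gamma^{\circ}$, which at $o$ is the identity and has Kodaira--Spencer class $\xi$ in the direction $\partial$.

This family is a $\Gamma^{\circ}$-linear autoequivalence $\Psi$ of the base change of $\cA_{X}$ to $\Gamma^{\circ}$.
Regard $\partial$ as a class in $\HH^{1}$ of this category.
Conjugation by $\Psi$ changes $\partial$, up to sign, by the Kodaira--Spencer class in $\HH^{1}(\cA_{X}) \otimes \cO(\Gamma^{\circ})$.
Equivalences preserve cap products, and $\partial \cap (x \otimes 1) = 0$, so
\begin{equation}
\label{eqn:cap}
\big(\partial \cap \Psi_{*}(x \otimes 1)\big)\big|_{o} = \pm\, \xi \cap x.
\end{equation}

Let $\Gamma$ be the smooth completion of $\Gamma^{\circ}$.
Composing the family with the projection to $\cA_{X}$ gives a kernel on $X \times X \times \Gamma^{\circ}$, which we extend to an object of $D^{b}(X \times X \times \Gamma)$.
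Its Mukai vector defines a map $H^{*}(X) \to H^{*}(X) \otimes H^{*}(\Gamma)$, and we let $\rho$ be given by the $H^{1}(\Gamma)$-component of this map.
The left hand side of \eqref{eqn:cap} is obtained from the image of $x$ by projecting $H^{*}(\Gamma,\CC)$ to $H^{0}(\Gamma,\Omega^{1}_{\Gamma})$ and evaluating on $\partial|_{o}$.
Up to sign, this functional is the required $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be a very general fibre, let $\xi \in \HH^{1}(\cA_{X})$, and choose $\rho$ and $z$ as in Lemma \ref{thm:curve}.
Since $\rho$ is induced by an algebraic class, each of its components
\[
H_{1}(\Gamma,\QQ) \to \Hom(T,H^{j}(X,\QQ))
\]
is zero for even $j$, and is a morphism of Hodge structures up to Tate twist for odd $j$.
In the latter case its image has level at most 1, so it is zero by Lemma \ref{thm:noLevelOne}.

Hence $\rho(z)$ vanishes on $T_{\CC}$, and by Lemma \ref{thm:transcendental} the class $\xi$ annihilates $\HH_{2}(\cA_{X})$.
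But $\HH_{*}(\cA_{X})$ is a free $\HH^{*}(\cA_{X})$-module with generator in $\HH_{2}(\cA_{X})$, so $\xi = 0$.
Thus $\HH^{1}(\cA_{X}) = 0$, and therefore $\HH_{\pm 1}(\cA_{X}) = 0$.
Prop.~\ref{thm:euler24} now gives $\dim \HH_{0}(\cA_{X}) = 22$.
\end{proof}

\section{Examples and limits of the method}
By \eqref{eqn:additivity}, Theorem \ref{thm:main} gives $e(X) = 24 + \frac{k-1}{k}e(M)$.
Here is how this looks in some familiar cases.
\[
\begin{array}{llccc}
M & X & k & e(M) & e(X) \\ \hline
\PP^{5} & \text{cubic fourfold} & 2 & 6 & 27 \\
(\PP^{1})^{5} & \text{divisor of degree } (1,1,1,1,1) & 2 & 32 & 40 \\
\Gr(3,10) & \text{hyperplane section} & 10 & 120 & 132 \\
\PP^{2} \times \PP^{2} & \text{Verra fourfold} & 3 & 9 & 30 \\
\Gr(2,5) & \text{Gushel--Mukai sixfold} & 5 & 10 & 32
\end{array}
\]

For a test of Theorem \ref{thm:formula} where the singular fibres contribute, take a Lefschetz pencil of cubic sevenfolds.
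Then $n = 3$, $\ell = 3$, $e(\cA_{X}) = -168$ and $\mu = 9 \cdot 2^{8}$, so the theorem gives $\lambda = -426$.
The Jacobian ring gives $\deg \cE^{2,5} = -3$ and $\deg \cE^{3,4} = -(4 \cdot 165 - 3 \cdot 81) = -417$, and indeed $\lambda = -9 - 417$.

The assumption in Theorem \ref{thm:kuznetsovComponents} that $X$ is Fano or $\HH^{1}(\cA_{X}) = 0$ can't be dropped, since there are non-isotrivial families of abelian surfaces over complete curves.

Our arguments need a family over a complete curve, so they don't determine the Hochschild homology of an arbitrary connected 2-Calabi--Yau category.
For the categories treated here they give the rank of the Mukai lattice.
We have not determined its signature, nor shown that $\cA_{X}$ deforms to the derived category of a K3 surface.

\end{document}
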